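\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\title[A short proof of the Bella-Spadaro theorem]{A short proof of the Bella-Spadaro extension of Arhangel'skii's Theorem and the Hajnal-Juh\'asz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Bella and Spadaro's theorem on covers by $G^c_\kappa$-sets, and hence of their inequality $|X|\le 2^{pwL_c(X)\chi(X)}$ for Hausdorff spaces. Elementary submodels are replaced by one counting lemma which involves no topology. The theorem provides a small subfamily whose union is dense in $X$. Its arXiv formulation asserts density in the $G^c_\kappa$-modification of $X$, and we show by an example that this stronger assertion is false.
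\end{abstract}
\maketitle

\section{Introduction}

The cardinality of a Hausdorff space is bounded in terms of its character $\chi(X)$ and either its Lindel\"of degree $L(X)$ or its cellularity $c(X)$.

\begin{theorem} (Arhangel'skii, 1969) \cite{A}
Every Hausdorff space $X$ satisfies $|X|\le 2^{L(X)\chi(X)}$.
\end{theorem}

\begin{theorem} (Hajnal-Juh\'asz, 1967) \cite{HJ}
Every Hausdorff space $X$ satisfies $|X|\le 2^{c(X)\chi(X)}$.
\end{theorem}

Bounds containing both of these were found for normal spaces by Bell, Ginsburg and Woods \cite{BGW}, for Urysohn spaces by Alas \cite{Al}, and, in the countable case, for Hausdorff spaces by Arhangel'skii \cite{Ag}. Bella and Spadaro settled the general case by means of the following invariant, which is at most $\min\{L(X),c(X)\}$.

\begin{definition} \label{def} \cite{BS}
The cardinal $pwL_c(X)$ is the least infinite $\kappa$ with this property: if $\mathcal{U}_i$, $i\in I$, are families of open sets which together cover a closed set $Y\subset X$, then there are $\mathcal{V}_i\in[\mathcal{U}_i]^{\le\kappa}$ with $Y\subset\bigcup_{i\in I}\overline{\bigcup\mathcal{V}_i}$.
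\end{definition}

It does not matter whether the families $\mathcal{U}_i$ are required to be disjoint, as they can be shrunk to disjoint families with the same union.

\begin{theorem} \label{bs} (Bella-Spadaro) \cite{BS}
Every Hausdorff space $X$ satisfies $|X|\le 2^{pwL_c(X)\chi(X)}$.
\end{theorem}

They deduce this from a theorem on covers. A \emph{$G^c_\kappa$-set} is a set of the form $\bigcap_{\alpha<\kappa}U_\alpha=\bigcap_{\alpha<\kappa}\overline{U_\alpha}$ with every $U_\alpha$ open. These sets form a base for a topology on $X$, and the resulting space is denoted by $X^c_\kappa$. Suppose that $X$ is Hausdorff, that $t(X)\cdot pwL_c(X)\le\kappa$, and that the points of character $\le\kappa$ are dense in $X$. The proof of \cite[Theorem 9]{BS} shows:
\begin{quote}
$(*)$ every cover of $X$ by $G^c_\kappa$-sets has a subfamily of size at most $2^\kappa$ whose union is dense in $X$.
\end{quote}
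In the arXiv version, the conclusion of that theorem is stated as $wL(X^c_\kappa)\le 2^\kappa$, where $wL$ is the weak Lindel\"of degree. This asks for a union which is dense in $X^c_\kappa$, and \emph{in that form the theorem is false} (Example \ref{ex}).\footnote{Our references to \cite{BS} are to the first arXiv version. The abstract of the journal version speaks of $G_\delta$ covers instead of the weak Lindel\"of number, so the statement may have been amended there. We have not seen the full journal text.} We therefore prove $(*)$, under the original hypotheses and with the sharper conclusion that the subfamily covers every point of character $\le\kappa$. Theorem \ref{bs} follows at once.

The argument in \cite{BS} uses a $\kappa$-closed elementary submodel and reflects two different statements, one producing members of the cover and the other producing points outside unions of closures. Later cardinality bounds \cite{BCS,FM} also use elementary submodels. Carlson's proof of a related covering theorem \cite[Theorem 4.3]{C} avoids them, but builds two interlocking chains, of sets of points and of subfamilies, and relies on a separate lemma about covering closures. We need only one set of points, subject to one condition: seen from any $\kappa$ of its members, every point of the space looks like some point of the set. Such a set exists by counting, and its construction mentions neither closures nor covers.

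The two topological observations that we use come from \cite{BS}: a cover is split according to the basic neighbourhoods of a point, and a $G^c_\kappa$-set is recognized from traces on a small set (for the latter see also \cite{BS19,CPR}). The counting lemma is an instance of the familiar construction of a set realizing all types over its small subsets, as in the model-theoretic proof of the Erd\H{o}s-Rado theorem \cite{CK}, and it is proved by the usual recursion of length $\kappa^+$ (cf.\ \cite{P}). Hodel \cite{H} derived the two classical inequalities from two separate combinatorial theorems. Our contribution to the proof is the observation that this one lemma does the work of both reflection arguments.

Throughout, $\kappa$ is an infinite cardinal, $t(X)$ is the tightness of $X$, and $[A]^{\le\kappa}$ is the family of subsets of $A$ of size at most $\kappa$. Other terminology follows \cite{En}.

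\section{A cardinal bound for covers by $G^c_\kappa$-sets}

Suppose that sets $U_\alpha(x)\subset X$, $\alpha<\kappa$, are assigned to each element $x$ of a set $X$. Call $x$ and $y$ \emph{twins over} $S\subset X$ if, for all $s\in S$ and $\alpha,\beta<\kappa$,
\begin{align}
s\in U_\alpha(x)&\iff s\in U_\alpha(y), \label{t1}\\
U_\alpha(s)\cap U_\beta(x)=\emptyset&\iff U_\alpha(s)\cap U_\beta(y)=\emptyset. \label{t2}
\end{align}

\begin{lemma} \label{twin}
There is a set $A\subset X$ with $|A|\le 2^\kappa$ such that, over each $S\in[A]^{\le\kappa}$, every point of $X$ has a twin in $A$.
\end{lemma}

\begin{proof}
If $|S|\le\kappa$, being twins over $S$ is an equivalence relation with at most $2^\kappa$ classes, since a class is determined by $\kappa$ yes-or-no answers. Let $R(S)$ consist of one point from each class. For $\xi<\kappa^+$, let $A_\xi$ be the union of the sets $R(S)$ with $S\in[\bigcup_{\eta<\xi}A_\eta]^{\le\kappa}$. By induction $|A_\xi|\le(2^\kappa)^\kappa=2^\kappa$, so $A=\bigcup_{\xi<\kappa^+}A_\xi$ has size at most $2^\kappa$. Since $\kappa^+$ is regular, $R(S)\subset A$ for all $S\in[A]^{\le\kappa}$.
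\end{proof}

\begin{theorem} \label{main}
Let $X$ be a Hausdorff space with $t(X)\cdot pwL_c(X)\le\kappa$, and let $\mathcal{F}$ be a cover of $X$ by $G^c_\kappa$-sets. Then some subfamily of $\mathcal{F}$ of size at most $2^\kappa$ covers all points of character $\le\kappa$. In particular, if these points are dense in $X$, then so is the union of the subfamily.
\end{theorem}

\begin{proof}
For each $x\in X$ choose open neighbourhoods $U_\alpha(x)$, $\alpha<\kappa$, such that $F_x=\bigcap_\alpha U_\alpha(x)=\bigcap_\alpha\overline{U_\alpha(x)}$ is contained in a member of $\mathcal{F}$. When $\chi(x,X)\le\kappa$, take them to be a local base at $x$; this is allowed, because both intersections then equal $\{x\}$. Let $A$ be given by Lemma \ref{twin}, and fix a point $p$ of character $\le\kappa$. It suffices to find $a\in A$ with $p\in F_a$.

For $\beta<\kappa$, let $\mathcal{U}_\beta$ consist of those sets $U_\alpha(a)$, with $a\in A$ and $\alpha<\kappa$, which miss $U_\beta(p)$.

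\medskip

\noindent{\bf Claim.} Some $x\in\overline{A}$ lies in no member of any $\mathcal{U}_\beta$.

\begin{proof}[Proof of Claim]
Otherwise there are $\mathcal{V}_\beta\in[\mathcal{U}_\beta]^{\le\kappa}$ with $A\subset\bigcup_\beta\overline{\bigcup\mathcal{V}_\beta}$. Choose $S\in[A]^{\le\kappa}$ so that every member of every $\mathcal{V}_\beta$ has the form $U_\alpha(s)$ with $s\in S$, and let $b\in A$ be a twin of $p$ over $S$. By \eqref{t2}, $U_\beta(b)$ misses $\bigcup\mathcal{V}_\beta$ for every $\beta$. So $b\notin\bigcup_\beta\overline{\bigcup\mathcal{V}_\beta}$, a contradiction.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Take $T\in[A]^{\le\kappa}$ with $x\in\overline{T}$, and let $a\in A$ be a twin of $x$ over $T$. By \eqref{t1},
\begin{equation} \label{trace}
x\in\overline{T\cap U_\alpha(x)}=\overline{T\cap U_\alpha(a)}\subset\overline{U_\alpha(a)}\quad\text{for all }\alpha<\kappa,
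\end{equation}
so $x\in F_a$. Thus each $U_\alpha(a)$ contains $x$, hence belongs to no $\mathcal{U}_\beta$, hence meets every $U_\beta(p)$. Therefore $p\in\bigcap_\alpha\overline{U_\alpha(a)}=F_a$.
\end{proof}

\begin{corollary}
If $X$ is Hausdorff, then $|X|\le 2^{pwL_c(X)\chi(X)}$.
\end{corollary}

\begin{proof}
Let $\kappa=pwL_c(X)\cdot\chi(X)$. Then $t(X)\le\kappa$ and all singletons are $G^c_\kappa$-sets. Apply Theorem \ref{main} to the cover by singletons.
\end{proof}

The bound on $wL(X^c_\kappa)$ does hold if density is understood in the finer topology in the hypothesis as well.

\begin{corollary}
Let $X$ be Hausdorff with $t(X)\cdot pwL_c(X)\le\kappa$. If the set $\{p:\chi(p,X)\le\kappa\}$ is dense in $X^c_\kappa$, then $wL(X^c_\kappa)\le 2^\kappa$.
\end{corollary}

\begin{proof}
Refine an open cover of $X^c_\kappa$ by $G^c_\kappa$-sets and apply Theorem \ref{main}.
\end{proof}

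\noindent{\bf Remark.} The same proof gives two further known bounds. Like the proof in \cite{BS}, it applies Definition \ref{def} only with $|I|\le\kappa$.

(a) Under the hypotheses of Theorem \ref{main}, suppose that all singletons are $G^c_\kappa$-sets and that the points of character $\le\kappa$ are dense in $X$. Taking $F_x=\{x\}$ for all $x$, we find that $A$ is dense. The argument for \eqref{trace} applies to every $x\in\overline{A}$ and shows that $A$ is closed. So $|X|\le 2^\kappa$.

(b) The inequality $|X|\le 2^{pwL_c(X)H\psi(X)}$ of \cite{BCS} says that $|X|\le 2^\kappa$ whenever $pwL_c(X)\le\kappa$ and there are open neighbourhoods $U_\alpha(x)$, $\alpha<\kappa$, such that for $x\ne y$ some $U_\alpha(x)$ misses some $U_\beta(y)$. We may assume that each family $\{U_\alpha(x):\alpha<\kappa\}$ is closed under finite intersections. Take $A$ from Lemma \ref{twin}. If $x\in\overline{A}$, choose $T\in[A]^{\le\kappa}$ meeting every $U_\alpha(x)$, and a twin $a\in A$ of $x$ over $T$. Then $U_\alpha(a)\cap U_\beta(x)\supset T\cap U_\alpha(x)\cap U_\beta(x)\ne\emptyset$ for all $\alpha,\beta$, so $x=a$. Thus $A$ is closed. The Claim used nothing about $p$, so for every $p\in X$ it gives $x\in A$ such that each $U_\alpha(x)$ meets each $U_\beta(p)$. Hence $p=x$, and $X=A$.

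\medskip

We finish by showing that, in $(*)$, density in $X$ cannot be strengthened to density in $X^c_\kappa$. For $\lambda>2^{\aleph_0}$, the following space satisfies all the hypotheses of \cite[Theorem 9]{BS} with $\kappa=\omega$, but not its stated conclusion.

\begin{example} \label{ex}
For every uncountable cardinal $\lambda$ there is a zero-dimensional Hausdorff space $X$ with a dense set of isolated points such that $t(X)=pwL_c(X)=\omega$ and $wL(X^c_\omega)\ge\lambda$.
\end{example}

\begin{proof}
Identify subsets of $\lambda$ with points of the Cantor cube $2^\lambda$. Put $K_n=[\lambda]^{\le n}\times\{n\}$ for $n<\omega$ and $z_\alpha=(\{\alpha\},\omega)$ for $\alpha<\lambda$, and let
$$X=\bigcup_{n<\omega}K_n\cup\{z_\alpha:\alpha<\lambda\}\subset 2^\lambda\times(\omega+1).$$
Each $K_n$ is compact and clopen in $X$. The points $(x,n)$ with $|x|=n$ are isolated and form a dense subset of $K_n$, and $z_\alpha$ is the limit of the points $(\{\alpha\},n)$, $1\le n<\omega$. So the isolated points are dense in $X$.

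The singleton $\{z_\alpha\}$ is the intersection of the clopen sets $\{(x,n)\in X:\alpha\in x,\ n\ge m\}$, $m<\omega$. Hence the sets $K_n$ and $\{z_\alpha\}$ partition $X$ into $\lambda$ non-empty open subsets of $X^c_\omega$, and $wL(X^c_\omega)\ge\lambda$.

To see that $t(X)=\omega$, let $(x,n)\in\overline{E}$ and fix a decreasing local base $\{N_k:k<\omega\}$ at $n$ in $\omega+1$. Recursively choose $(x_k,n_k)\in E$ with $n_k\in N_k$, $x\subset x_k$, and $x_k\cap x_j=x$ for all $j<k$. This is possible because the sets $x$ and $x_j$ are finite, so the requirements define a neighbourhood of $(x,n)$. The sets $x_k\setminus x$ are pairwise disjoint, and therefore $(x_k,n_k)$ converges to $(x,n)$.

Finally, let open families $\mathcal{U}_i$, $i\in I$, together cover a closed set $Y$. Countably many of their members cover the $\sigma$-compact set $Y\cap\bigcup_n K_n$. So it suffices to find, for each $i$, a countable $\mathcal{V}\subset\mathcal{U}_i$ such that $\overline{\bigcup\mathcal{V}}$ contains $z_\gamma$ for all $\gamma$ in $\Gamma=\{\alpha:z_\alpha\in\bigcup\mathcal{U}_i\}$. For $\alpha\in\Gamma$ choose $O_\alpha\in\mathcal{U}_i$, an open set $W_\alpha\subset 2^\lambda$ and $m_\alpha<\omega$ with
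$$z_\alpha\in X\cap(W_\alpha\times[m_\alpha,\omega])\subset O_\alpha.$$
Since $2^\lambda$ is ccc, there is a countable $J\subset\Gamma$ such that $\bigcup_{\alpha\in J}W_\alpha$ is dense in $\bigcup_{\alpha\in\Gamma}W_\alpha$. Let $\gamma\in\Gamma$ and let $W\times[m,\omega]$ be a basic neighbourhood of $z_\gamma$. Then $W$ meets $W_\gamma$, so it meets $W_\alpha$ for some $\alpha\in J$, and the open set $W\cap W_\alpha$ has an element $x$ which is a finite subset of $\lambda$. For all large $n<\omega$, the point $(x,n)$ lies in $O_\alpha\cap(W\times[m,\omega])$. Thus $\mathcal{V}=\{O_\alpha:\alpha\in J\}$ is as required.
\end{proof}

\section{Open Questions}

We do not know whether a stronger separation axiom restores the bound which fails in Example \ref{ex}.

\begin{question}
Let $X$ be a normal Hausdorff space in which the points of character $\le\kappa$ are dense, and suppose that $t(X)\cdot pwL_c(X)\le\kappa$. Must $wL(X^c_\kappa)\le 2^\kappa$?
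\end{question}

Let $sqL(X)$ be the least infinite $\kappa$ for which the property in Definition \ref{def} holds whenever $|I|\le\kappa$. Our proof splits a cover into as many pieces as $p$ has basic neighbourhoods. It therefore does not decide the following question of Bella and Spadaro when $sqL(X)<\chi(X)$.

\begin{question} \cite{BS}
Does every Hausdorff space $X$ satisfy $|X|\le 2^{sqL(X)\chi(X)}$?
\end{question}

\end{document}
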